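\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\def\mes{\operatorname{mes}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\tr{\operatorname{tr}}
\def\im{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{cl}[prop]{Claim}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{lemma}[prop]{Lemma}

\begin{document}

\title{On the energies of subexponential and of bounded growth for random Schr\"odinger operators with general single-site distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transfer matrices of a one-dimensional Schr\"odinger operator with i.i.d.\ potential fail to grow at the Lyapunov rate on a random set of energies. For potentials with a regular density, Sodin proved that the energies with lower growth rate below any positive threshold have infinite $\rho$-Hausdorff measure whenever $\rho(t)/t$ is non-increasing and not integrable at zero. He expected the same for growth rate zero.

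We prove this, and show, assuming only a logarithmic moment, that the statement holds if and only if the density of states is not singular. For slowly varying $\rho$ it holds for every non-degenerate distribution with a logarithmic moment, including the Bernoulli one. For such $\rho$ and bounded potentials, and also in Sodin's setting, the measure stays infinite when the transfer matrices are required to be bounded along a subsequence. An example shows that independence can not be replaced by ergodicity and uniform positivity of the Lyapunov exponent.

The main step is a ubiquity theorem for the eigenvalues, in which a renewal argument takes the place of the Wegner and Minami estimates.
\end{abstract}

\section{Introduction}

\paragraph{Exceptional energies}
Consider a real ergodic sequence $(v_k)_{k\in\mathbb Z}$ with $\mathbb E\log_+|v_1|<\infty$, the operator
\[ (H\psi)(k)=\psi(k+1)+v_k\psi(k)+\psi(k-1) \]
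on $\ell_2(\mathbb Z)$, its restrictions $H_n$ to $[1,n]$, and the transfer matrices
\[ T_k(E)=\begin{pmatrix}E-v_k&-1\\1&0\end{pmatrix},\qquad \Phi_{a,b}=T_b\cdots T_{a+1}~,\qquad \Phi_n=\Phi_{0,n}~. \]
The Lyapunov exponent is $\gamma(E)=\lim\frac1n\mathbb E\log\|\Phi_n(E)\|$. The density of states is the measure $\kappa(\cdot)=\mathbb E\langle\delta_0,\mathbf 1_{(\cdot)}(H)\delta_0\rangle$. It has no atoms, and its support $S$ is the almost sure spectrum of $H$. Almost surely $\frac1n\#(\sigma(H_n)\cap J)\to\kappa(J)$ for every interval $J$.

At a fixed energy, $\frac1n\log\|\Phi_n(E)\|\to\gamma(E)$ almost surely \cite{FK}. By Craig and Simon \cite{CS}, the bound
\begin{equation}\label{eq:cs} \limsup_{n\to\infty}\frac1n\log\|\Phi_n(E)\|\le\gamma(E) \end{equation}
almost surely holds at all the energies at once. This is not true of the lower limit $\underline\gamma(E)=\liminf\frac1n\log\|\Phi_n(E)\|$, and we study the sets
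\[ \Lambda=\{E:\underline\gamma(E)<\gamma(E)\}~,\qquad \Lambda^\tau=\{E:\underline\gamma(E)\le\tau\gamma(E)\}\quad(0\le\tau<1)~. \]
Even $\Lambda^0$ is residual in $S$; this is due to Goldsheid (see \cite[Theorem 2]{GS}) and, in the independent case, to Gorodetski and Kleptsyn \cite{GK}. The latter also proved that for bounded i.i.d.\ potentials $\Lambda$ has Hausdorff dimension zero.

Finer information is given by the Hausdorff measures $\mes_\rho$. Here $\rho$ is a gauge function (continuous and non-decreasing, with $\rho(0)=0$), and a cover by intervals $J_i$ has cost $\sum\rho(|J_i|)$. For i.i.d.\ potentials with a finite moment of positive order, Goldsheid and Sodin \cite{GS} showed that $\mes_\rho\Lambda=0$ if $\int_0\rho(t)\,dt/t<\infty$. To discuss the converse, set, for $0<\alpha\le1$,
\[ \mathcal G_\alpha=\Big\{\text{gauge functions }\rho \,:\, \rho(t)/t^\alpha\text{ is non-increasing near }0~,\ \int_0\frac{\rho(t)\,dt}{t}=\infty\Big\}~. \]
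Sodin \cite[Theorem 1]{S} proved that $\mes_\rho(\Lambda^\tau\cap I)=\infty$ for intervals $I\subset S$, $\rho\in\mathcal G_1$ and $\tau>0$. He assumed that the $v_k$ are independent and have a common bounded density, supported on a compact interval and locally bounded away from zero inside it. He suggested that the result should extend to $\tau=0$, but not to general ergodic potentials.

We confirm both predictions, and find the exact condition on the distribution. Our hypothesis is:
\begin{equation}\label{eq:assum}
\text{$v_k$ are i.i.d.\ and non-constant, and }\ \mathbb E\log_+|v_1|<\infty~.
\end{equation}
A measure is called \emph{$\alpha$-singular} if it is carried by a set of zero $\alpha$-dimensional Hausdorff measure.

\begin{thm}\label{thm:1}
Assume (\ref{eq:assum}). Let $I$ be a bounded open interval meeting $S$, and let $0<\alpha\le1$.
\begin{enumerate}
\item If $\kappa|_I$ is not $\alpha$-singular, then almost surely $\mes_\rho(\Lambda^0\cap I)=\infty$ for all $\rho\in\mathcal G_\alpha$ simultaneously.
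\item If $\kappa|_I$ is $\alpha$-singular, then there is a non-random $\rho\in\mathcal G_\alpha$ such that almost surely $\mes_\rho(\Lambda\cap I)=0$.
\item For all sufficiently small $\alpha$, the first case takes place.
\end{enumerate}
\end{thm}

\begin{rmk}
For $\alpha=1$ we obtain that the conclusion of \cite[Theorem 1]{S} holds exactly when $\kappa$ has an absolutely continuous component in $I$, and that it then holds with $\tau=0$. By the Wegner estimate \cite{W}, this covers all bounded densities. For Bernoulli potentials at large coupling $\kappa$ is singular \cite{CKM,MM}, so there the class $\mathcal G_1$ has to be narrowed.
\end{rmk}

The narrowing does not affect gauge functions on the logarithmic scale, such as the products of powers of $\log\frac1t$, $\log\log\frac1t$, and so on.

\begin{cor}\label{cor}
Assume (\ref{eq:assum}). Almost surely, for every open interval $I$ meeting $S$, every $0\le\tau<1$, and every gauge function such that $\rho(t)/t^\alpha$ is non-increasing near $0$ for each $\alpha>0$,
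\[ \mes_\rho(\Lambda^\tau\cap I)=\begin{cases}0~,&\int_0\rho(t)\,dt/t<\infty~,\\ \infty~,&\int_0\rho(t)\,dt/t=\infty~.\end{cases} \]
\end{cor}
The second line follows from Theorem~\ref{thm:1}. The first line is the theorem of \cite{GS}, apart from the moment condition, and follows from Lemma~\ref{l:cover} below.

One can go beyond $\tau=0$. Let
\[ \Lambda^*=\Big\{E:\liminf_{n\to\infty}\frac{\|\Phi_n(E)\|}{\|T_n(E)\|}\le1\Big\}~. \]
Almost surely $\Lambda^*\subset\Lambda^0$. If the potential is bounded, then for $E\in\Lambda^*$ the matrices $\Phi_n(E)$ return infinitely often to a fixed compact set. For comparison, \cite[Theorem 2]{GS} provides, for bounded ergodic potentials, energies with growth at most $n^{1/2+\epsilon}$ along a subsequence.

\begin{thm}\label{thm:2}
Assume (\ref{eq:assum}). Let $I$ be a bounded open interval meeting $S$, and suppose that $\kappa(J)\le C|J|^\alpha$ for all intervals $J\subset I$. Then almost surely $\mes_\rho(\Lambda^*\cap I)=\infty$ for all $\rho\in\mathcal G_\alpha$.
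\end{thm}

\begin{rmk}
The hypothesis holds with $\alpha=1$ in the setting of \cite{S}. It holds with some $\alpha>0$ whenever $v_1$ has a finite moment of positive order (\cite{LP,CKM}; see also \cite[Corollary 1.2]{PS}). We do not know whether $\Lambda^*$ can replace $\Lambda^0$ in the full generality of Theorem~\ref{thm:1}.
\end{rmk}

\begin{thm}\label{thm:3}
Let $\lambda>2e$, and let $\rho$ be a gauge function with $\rho(t)\log\frac1t\to0$ as $t\to0$. There is an irrational $\omega$ such that for the potential $v_k=\lambda\{\theta+k\omega\}$, with $\theta$ uniform in $[0,1)$, almost surely $\mes_\rho\Lambda=0$.
\end{thm}

\begin{rmk}
Here $v_k$ is uniform on $[0,\lambda]$, $\kappa$ has bounded density, and $\gamma\ge\log(\lambda/2e)>0$ (Jitomirskaya and Kachkovskiy \cite{JK}). Thus independence is the only hypothesis of \cite{S} which fails. The theorem applies to $\rho(t)=(\log\frac1t\log\log\frac1t)^{-1}$, which lies in every $\mathcal G_\alpha$.
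\end{rmk}

\paragraph{Ubiquity of the eigenvalues}
Except in Section~\ref{s:qp}, we assume (\ref{eq:assum}) and fix $I$ as in Theorem~\ref{thm:1}. Then $\gamma$ is positive by Furstenberg's theorem \cite{F}, and continuous (see Section~\ref{s:loc}). Put
\[ \gamma_*=\min_{\bar I}\gamma~,\qquad t_k=\log\big(2+\max_{E\in\bar I}|E-v_k|\big)~,\qquad A=2\,\mathbb Et_1+1~. \]
A \emph{block} is an interval $(a,b]$ of integers. We have $\|T_k^{\pm1}\|\le e^{t_k}$ on $\bar I$. By the law of large numbers, almost surely $t_k=o(|k|)$, and for large $N$, all blocks $(a,b]\subset[-N,N]$ and all $E\in\bar I$,
\begin{equation}\label{eq:crude}
\|\Phi_{a,b}(E)\|\le\exp\sum_{|k|\le N}t_k\le e^{AN}~,\qquad \|\Phi_{a,b}'(E)\|\le e^{AN}~.
\end{equation}
For a real formal solution $\psi\not\equiv0$ of $H\psi=E\psi$, write $\Psi(k)=(\psi(k)^2+\psi(k+1)^2)^{1/2}$. Then
\begin{equation}\label{eq:tri}
\|\Phi_{a,b}(E)\|\le\frac{\Psi(a)\Psi(b)}{\min_{a\le k\le b}\Psi(k)^2}\Big(2+\sum_{a<k\le b}e^{t_k}\Big)~,\qquad E\in\bar I~.
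\end{equation}
Indeed, in the positively oriented orthonormal frames with first vectors $(\psi(k+1),\psi(k))/\Psi(k)$, the matrices $T_k$ are upper triangular, with off-diagonal entries $|\beta_k|\le e^{t_k}$. Their product has the diagonal entries $(\Psi(b)/\Psi(a))^{\pm1}$ and the off-diagonal entry $\sum_k\beta_k\Psi(a)\Psi(b)/(\Psi(k-1)\Psi(k))$.

Call $E$ \emph{$\epsilon$-resonant} for the block $(a,b]$ if $\log\|\Phi_{a,b}(E)\|\le(\gamma(E)-\epsilon)(b-a)$, and let $e_1=\binom10$. Statements like the following are familiar under stronger moment assumptions \cite{CKM,GK,JZ}. We give a proof in Section~\ref{s:loc}.

\begin{prop}\label{prop:loc} Almost surely:
\begin{enumerate}
\item[(L1)] the spectrum of $H$ in $\bar I$ is pure point, and the normalised eigenfunction $\psi_E$ of each eigenvalue $E\in\bar I$ satisfies $|k|^{-1}\log\Psi_E(k)\to-\gamma(E)$ as $k\to\pm\infty$;
\item[(L2)] for any $\epsilon,\eta>0$ and large $n$, no $E\in\bar I$ is $\epsilon$-resonant for two disjoint blocks in $[-n,n]$ of length at least $\eta n$;
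\item[(L3)] for any $\epsilon>0$ and large $n$, $\mes\{E\in\bar I:\log\|\Phi_n(E)e_1\|\le(\gamma(E)-\epsilon)n\}\le e^{-cn}$, where $c=c(\epsilon)>0$ is non-random.
\end{enumerate}
\end{prop}

Now let $\mu$ be a non-zero measure with compact support in $I$, such that
\begin{equation}\label{eq:mu}
\mu\le\kappa~,\qquad \mu(J)\le C|J|^\alpha\ \text{ for every interval }J~.
\end{equation}
Given $N$, divide the convex hull of $\supp\mu$ into consecutive open intervals of $\mu$-measure $30/N$, ignoring the remainder. We call them \emph{cells}. A cell $Q$ is \emph{occupied} if
\[ \sigma(H_N)\cap Q\ne\varnothing\qquad\text{and}\qquad\sum_{k=1}^N\langle\delta_k,\mathbf 1_Q(H)\delta_k\rangle\ge\frac34~. \]
The next theorem plays the part of the Khinchin-type theorem of \cite{S}. It is a ubiquity statement in the spirit of \cite{BDV}, with distances measured by $\mu$.

\begin{thm}\label{thm:U}
Assume (\ref{eq:assum}) and (\ref{eq:mu}). Almost surely, for every interval $J$,
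\[ \liminf_{N\to\infty}\frac1N\#\{\text{occupied cells contained in }J\}\ge\frac{\mu(J)}{60}~. \]
\end{thm}

We pass to Hausdorff measures by a deterministic statement of the same kind as the mass transference principle of Beresnevich and Velani \cite{BV}. For dimension results with singular $\mu$, see \cite{BS,EP}.

\begin{prop}\label{prop:mt}
Let $\mu\ne0$ be a finite, compactly supported, non-atomic measure, let $K\ge1$, and let $r_N=e^{-bN}$ with $b>0$. Suppose that the finite sets $Y_N\subset\mathbb R$, defined for large $N$, satisfy
\begin{enumerate}
\item[(U1)] $\#(Y_N\cap J)\le K(1+N|J|^\alpha)$ for every interval $J$;
\item[(U2)] $\liminf_N\frac1N\#(Y_N\cap J)\ge\mu(J)$ for every interval $J$;
\item[(U3)] $\mu([y-r_N,y+r_N])\ge e^{-KN}$ for every $y\in Y_N$.
\end{enumerate}
Then $W=\{E:\dist(E,Y_N)\le2r_N\text{ for infinitely many }N\}$ has $\mes_\rho W=\infty$ for all $\rho\in\mathcal G_\alpha$.
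\end{prop}

\begin{proof}[Proof of the first item of Theorem~\ref{thm:1} (using Theorem~\ref{thm:U} and the two propositions)]
The set where $\limsup_{r\to0}r^{-\alpha}\kappa([E-r,E+r])=\infty$ has zero $\alpha$-dimensional measure \cite[Theorem 6.9]{Mat}. Hence there is a compact $F\subset I$ such that $\mu=\kappa|_F$ is non-zero and satisfies (\ref{eq:mu}). Let $r_N=e^{-2AN}$, and fix $\epsilon>0$. We claim that almost surely all but $o(N)$ of the occupied cells contain a point $y\in F$ such that
\begin{equation}\label{eq:good}
\mu([y-r_N,y+r_N])\ge r_N^2~,\qquad \|\Phi_n(y)\|\le e^{3\epsilon n}\ \text{ for some }\ \sqrt N\le n\le2N~.
\end{equation}

Let $F^m$ be the open $\frac1m$-neighbourhood of $F$, with $m$ so large that $F^m\subset I$, and let
\[ F_m=\{E\in F:\mu([E-r,E+r])\ge r^2\text{ for all }r\le1/m\}~. \]
The lower derivative of $\mu$ is positive $\mu$-almost everywhere, so $\kappa(F^m\setminus F_m)\to0$. To a pair $(k,E)$, where $k\in\mathbb Z$ and $E\in F^m$ is an eigenvalue of $H$, assign the weight $\psi_E(k)^2$. Call the pair \emph{regular} if $E\in F_m$ and
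\begin{equation}\label{eq:tent}
\big|\log\Psi_E(k+j)+\gamma(E)|j|\big|\le\epsilon|j|+m\qquad\text{for all }j\in\mathbb Z~.
\end{equation}
The total weight of the irregular pairs with given $k$ is an ergodic sequence in $k$, with values in $[0,1]$. By (L1) and dominated convergence, its mean $w_m$ tends to zero as $m\to\infty$. By the ergodic theorem, the pairs with $1\le k\le N$ which are irregular or have $k\le\sqrt N$ weigh $w_mN+o(N)$ in total.

Every cell meets $F$, so at most $m|I|$ cells are not contained in $F^m$. Each of the other occupied cells carries pairs with $1\le k\le N$ of total weight at least $3/4$. Therefore all but $\frac43w_mN+o(N)$ occupied cells contain an eigenvalue $y$ such that $(k,y)$ is regular for some $\sqrt N<k\le N$. For large $N$, (\ref{eq:tri}) and (\ref{eq:tent}) give
\[ \|\Phi_{2k}(y)\|\le e^{4\epsilon k+4m}\Big(2+\sum_{j=1}^{2k}e^{t_j}\Big)\le e^{6\epsilon k}~, \]
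so $y$ satisfies (\ref{eq:good}). As $m$ is arbitrary, the claim follows.

By a diagonal argument, the claim remains true with $\epsilon=\epsilon_N$ tending to zero sufficiently slowly. Form $Y_N$ by choosing one such point in each cell that has one. Then $\#(Y_N\cap J)\le2+N\mu(J)$, which gives (U1). Theorem~\ref{thm:U} and (\ref{eq:good}) give (U2) and (U3) for the measure $\mu/60$. Finally, $W\subset F$, and by (\ref{eq:crude}) moving $y$ by at most $2r_N$ changes the norm in (\ref{eq:good}) by at most $2$. Thus $W\subset\Lambda^0\cap I$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:U} and Proposition~\ref{prop:mt}}

\paragraph{A renewal estimate}
By interlacing, the number of eigenvalues of a Jacobi matrix in an interval changes by at most one when a site is appended, and by at most two when a bond is removed.

\begin{lemma}\label{l:ren}
If $J$ is an interval with $\kappa(J)>0$, then $\mathbb P\{\sigma(H_N)\cap J=\varnothing\}\le5/(N\kappa(J))$.
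\end{lemma}
\begin{proof}
Let $\tau_1$ be the least $n$ for which $H_n$ has three eigenvalues in $J$. This is an almost surely finite stopping time. Starting afresh at the site $\tau_1+1$, and so on, we obtain independent copies $\tau_2,\tau_3,\dots$ of it. Removing the bonds between the pieces, we see that $H_{\tau_1+\dots+\tau_m}$ has at most $5m$ eigenvalues in $J$. Letting $m\to\infty$, we get $\kappa(J)\le5/\mathbb E\tau_1$. If $\tau_1\le N$, then $H_N$ has at least $3-2=1$ eigenvalue in $J$. Now apply Markov's inequality to $\tau_1$.
\end{proof}

\paragraph{Reduction to a local statement}
Split $[1,N]$ into consecutive blocks $B_1,\dots,B_p$ of lengths between $\sqrt N$ and $3\sqrt N$. Define the \emph{windows} $V_i=B_{i-1}\cup B_i\cup B_{i+1}$, where $B_0=B_{p+1}=\varnothing$. We say that $V_i$ \emph{detects} a cell $Q$ if there are $E\in Q$ and a unit vector $\phi$ supported in $V_i$ with
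\[ \|(H_N-E)\phi\|<\tfrac12\dist(E,\mathbb R\setminus Q)~. \]
This event depends only on the potential in $V_i$. It implies that both $H_N$ and its restriction to $V_i$ have an eigenvalue in $Q$. In particular, a window detects at most $9\sqrt N$ cells. If $V_i$ contains neither $1$ nor $N$, then $H\phi=H_N\phi$, so $\|\mathbf 1_Q(H)\phi\|^2\ge3/4$ and $Q$ is occupied. Thus all but $O(\sqrt N)$ of the detected cells are occupied.

\begin{cl}\label{cl:det}
Each cell is detected by some window with probability at least $\frac12-o(1)$, uniformly in the cell.
\end{cl}

Assume the claim, fix $J$, and let $Z$ be the number of detected cells contained in $J$. Then $\mathbb EZ\ge N\mu(J)/60-o(N)$. As in \cite{S}, we use the bounded differences inequality \cite{McD}. Changing the potential in one block affects at most three windows, and so changes $Z$ by at most $27\sqrt N$. Since $p\le\sqrt N$,
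\[ \mathbb P\{Z\le\mathbb EZ-N^{7/8}\}\le\exp(-cN^{1/4})~. \]
The Borel--Cantelli lemma gives Theorem~\ref{thm:U} for all $J$ with rational endpoints. As $\mu$ has no atoms, it follows for all $J$.

\paragraph{Proof of Claim~\ref{cl:det}}
Let $n=\lfloor N^{1/4}\rfloor$. Call a block $(a,a+2n]$ a \emph{barrier} if $t_k\le\gamma_*n/8$ throughout it and
\[ \max\big(\|\Phi_{a,a+n}(E)\|,\|\Phi_{a+n,a+2n}(E)\|\big)\ge e^{\gamma_*n/2}\qquad\text{for all }E\in\bar I~. \]
For a barrier and large $N$, (\ref{eq:tri}) shows that every solution with energy in $\bar I$ satisfies
\begin{equation}\label{eq:dip}
\min_{a\le k\le a+2n}\Psi(k)\le e^{-\gamma_*n/8}\max_{a\le k\le a+2n}\Psi(k)~.
\end{equation}
By (L2), the probability that a given block of length $2n$ is a barrier tends to one. Each $B_i$ contains at least $cN^{1/4}$ disjoint intervals $[a,a+2n+1]$. By independence, with probability $1-o(1)$ every $B_i$ contains such an interval for which $(a,a+2n]$ is a barrier.

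Divide the cell $Q$ into three intervals of $\mu$-measure $10/N$. By Lemma~\ref{l:ren} and $\mu\le\kappa$, the middle one contains an eigenvalue $E$ of $H_N$ with probability at least $1/2$. By (\ref{eq:mu}), $\dist(E,\mathbb R\setminus Q)\ge cN^{-1/\alpha}$.

Suppose that both events occur. Normalise the eigenvector by $\max|\psi|=1$, and let the maximum be attained in $B_i$. By (\ref{eq:dip}), each non-empty $B_{i\pm1}$ contains a bond $(k,k+1)$ with $\Psi(k)\le\sqrt2e^{-\gamma_*n/8}$. Replace $\psi$ by zero beyond these bonds. The resulting vector $\phi$ is supported in $V_i$ and satisfies $\|\phi\|\ge1$ and $\|(H_N-E)\phi\|\le2e^{-\gamma_*n/8}$. So $V_i$ detects $Q$ when $N$ is large. \qed

\paragraph{Proof of Proposition~\ref{prop:mt}}
Suppose that $\mes_\rho W<\infty$ for some $\rho\in\mathcal G_\alpha$, and let $\rho(t)/t^\alpha$ be non-increasing on $(0,\delta]$, $\delta\le1$. This ratio tends to infinity at zero, since the integral diverges. Hence $W$ has a cover by intervals $J_i$, $0<|J_i|\le\delta$, such that
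\[ \sum_i\rho(|J_i|)<\infty~,\qquad\sum_il_i\le\frac{\mu(\mathbb R)}{2K}~,\qquad\text{where }l_i=|J_i|^\alpha~. \]
We shall find a point of $W$ which is not covered.

Let $g(w)=\sum_i\min(1,l_i/w)$. The function $u\mapsto\rho(\min(u^{1/\alpha},\delta))$ is non-decreasing, and its ratio to $u$ is non-increasing. So it is within a factor of $2$ of its least concave majorant $\varphi$. Write $\varphi(u)=\int\min(1,u/w)\,d\nu(w)$, where $d\nu=-w\,d\varphi'$ is a finite measure on $(0,1]$. Then
\[ \int g\,d\nu=\sum_i\varphi(l_i)<\infty~,\qquad\int\Big(1+\log\frac1w\Big)d\nu(w)=\int_0^1\frac{\varphi(u)\,du}{u}=\infty~. \]
Therefore $\liminf_{w\to0}g(w)/\log\frac1w=0$. Since $g$ is monotone, we obtain
\begin{equation}\label{eq:g}
\liminf_{N\to\infty}g(w_N)/N=0~,\qquad\text{where }w_N=e^{-KN}/(2K)~.
\end{equation}

For a compact interval $D$, let $\frac12D$ be its concentric half, and let $l(D)$ be the sum of $l_i$ over the $J_i$ meeting $D$. Call $D$ \emph{light} if $\mu(\frac12D)>0$ and $l(D)\le\mu(\frac12D)/(2K)$. Any $D$ with $\frac12D\supset\supp\mu$ is light.

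Let $D$ be light and $N$ large. The intervals $D_y=[y-2r_N,y+2r_N]$ with $y\in Y_N\cap\frac12D$ lie in $D$. By (U1), each $J_i$ meets at most $K(1+N(|J_i|+4r_N)^\alpha)\le K(2+Nl_i)$ of them. If $D_y$ is not light, then $l(D_y)>w_N$ by (U3), so the sum of $\min(1,l_i/w_N)$ over the $J_i$ meeting $D_y$ is at least one. Hence the number of $D_y$ which are not light is at most
\[ \sum_{i:\,J_i\cap D\ne\varnothing}K(2+Nl_i)\min(1,l_i/w_N)\le2Kg(w_N)+\tfrac12N\mu(\tfrac12D)~. \]
By (U2) and (\ref{eq:g}), some $D_y$ is light for infinitely many $N$.

Iterating, we obtain nested light intervals which shrink to a point $E\in W$. Along this sequence $l(D)\le\mu(D)\to0$, so $E$ lies in none of the $J_i$. \qed

\section{Proof of Theorem~\ref{thm:2}}

\paragraph{Reduction to two claims}
The points of $Y_N$ will no longer be eigenvalues, so (U3) requires a lower bound on $\kappa$ which is valid everywhere.

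\begin{cl}\label{cl:low}
There are a non-degenerate compact interval $I_0\subset I$ and $C>0$ such that $\kappa(J)\ge|J|^C$ for all sufficiently short intervals $J\subset I_0$.
\end{cl}

Take $\mu=\kappa|_{I_0}$, which satisfies (\ref{eq:mu}). Collect the occupied cells, from left to right, into groups of six, and let $\mathcal J_N$ be the family of the convex hulls of the groups. These are disjoint subintervals of $I_0$. Each contains four eigenvalues of $H_N$ at distance at least $cN^{-1/\alpha}$ from its endpoints.

\begin{cl}\label{cl:ret}
There is a constant $A_1$ such that almost surely all but $O(\sqrt N)$ intervals of $\mathcal J_N$ contain a point $y$ with $\|\Phi_n(y)\|\le\|T_n(y)\|$ for some $\sqrt N<n\le A_1N$.
\end{cl}

Form $Y_N$ by choosing one such point in each of these intervals, and let $r_N=e^{-(A+1)A_1N}$. For the measure $\mu/360$, conditions (U1), (U2) and (U3) follow from (\ref{eq:mu}), Theorem~\ref{thm:U} and Claim~\ref{cl:low}, respectively. By (\ref{eq:crude}), $W\subset\Lambda^*\cap I$. So Proposition~\ref{prop:mt} gives the theorem.

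\paragraph{Proof of Claim~\ref{cl:low}}
Let $\mathcal V$ be the support of the distribution of $v_1$, so that $S=[-2,2]+\mathcal V$. Choose $E_0\in I$ and $v\in\mathcal V$ for which the one-step matrix is conjugate to a rotation by an angle incommensurable with $\pi$. We work in linear coordinates in which it is a rotation.

The closed semigroup generated by the one-step matrices at $E_0$ contains $\mathrm{SO}_2$. It also contains a matrix $h\notin\mathrm{SO}_2$, because the ratio of two distinct one-step matrices is unipotent. Hence it contains all the matrices in $\mathrm{SL}_2(\mathbb R)$ of norm $\|h\|^j$, $j\ge1$. Fix such a norm $R\ge2$.

Identify the projective line with $\mathbb R/\mathbb Z$. For an arc of length $d\in(0,1)$, the number $\log\tan\frac{\pi d}2$ is the signed hyperbolic distance from the centre of the disc to the geodesic joining the ends of the arc. So a matrix $g$ changes $\tan\frac{\pi d}2$ by a factor between $\|g\|^{-2}$ and $\|g\|^2$, and for each arc some matrix of norm $R$ multiplies it by $R^2\ge4$. The compact set of matrices of norm $R$ can be approximated by finitely many words in the generators. By continuity, there are a neighbourhood $I_0$ of $E_0$ and $\ell,p>0$ with the following property:
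\begin{quote}
for every arc and every $E\in I_0$ there is $j\le\ell$ such that, with probability at least $p$, the matrix $\Phi_j(E)$ at least doubles $\tan\frac{\pi d}2$.
\end{quote}

Let $x_n(E)\in\mathbb R$ be the Pr\"ufer phase, that is, the lifted direction of $\Phi_n(E)e_1$. We use three standard facts, valid for a suitable orientation. The map $x_{n-1}\mapsto x_n$ is increasing, commutes with integer shifts, and is non-decreasing in $E$. The composition of two such maps has $E$-derivative at least $c_0>0$ if the two values of the potential lie in a fixed bounded set (which we take to have positive probability). By Sturm's oscillation theorem, $X_n=x_n(E+r)-x_n(E)$ satisfies $X_n/n\to\kappa([E,E+r])$.

Let $[E,E+r]\subset I_0$ with $r$ small. The integer part of $X_n$ never decreases; suppose that it equals $k$. After two steps with bounded potential, $X-k\ge c_0r$. Take the arc of length $c_0r$ starting at the current phase at energy $E$, and transport it by the subsequent matrices at energy $E$. By monotonicity, its length $d$ remains a lower bound for $X-k$. After $O(\log\frac1r)$ doublings, $d\ge1-r^2$. Two more steps with bounded potential give $X-k\ge1-Cr^2+c_0r\ge1$.

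Thus, whatever the past, $\lfloor X_n\rfloor$ increases within $O(\log\frac1r)$ steps with probability at least $r^{C'}$. It follows that $\kappa([E,E+r])\ge r^{C'+1}$. \qed

\paragraph{Proof of Claim~\ref{cl:ret}}
The points we seek correspond to the transmission resonances discussed by Azbel \cite{Az}. We locate them by following the winding of the reflection coefficient. Let
\[ g_k(\zeta)=\frac1{v_k-z-\zeta}~,\qquad m_n(z;\zeta)=g_1\circ\dots\circ g_n(\zeta)~,\qquad f_n(z)=\frac{m_n(z;i)-i}{m_n(z;i)+i}~. \]
If $\Pi_k$ is the projection onto $\delta_k$, then $m_n(z;\zeta)=\langle\delta_1,(H_n-\zeta\Pi_n-z)^{-1}\delta_1\rangle$. Hence
\begin{equation}\label{eq:f}
f_n(z)=-\frac{\det(z-H_n+i\Pi_n-i\Pi_1)}{\det(z-H_n+i\Pi_n+i\Pi_1)}~,\qquad f_n(z)=-1+\frac{2i}z+O(z^{-2})\ \text{ as }z\to\infty~,
\end{equation}
and $|f_n(z)|<1$ for $\im z\ge0$. For real $z=E$, the map $g_k$ is a hyperbolic isometry with matrix $-DT_k(E)^{-1}D$, where $D=\operatorname{diag}(1,-1)$. So, in the hyperbolic metric of the unit disc,
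\begin{equation}\label{eq:hyp}
d(0,f_n(E))=2\log\|\Phi_n(E)\|~,\qquad d(f_{n-1}(E),f_n(E))=2\log\|T_n(E)\|~.
\end{equation}
In particular, $1-|f_n(E)|\le2\|\Phi_n(E)\|^{-2}$.

By (L3), there is $c\in(0,1)$ such that $\mathcal E_n=\{E\in I:\|\Phi_n(E)\|\le e^{cn}\}$ has measure at most $e^{-cn}$ for large $n$. Put $A_1=\lceil10A/c\rceil$, $L=A_1N$ and $M=\lfloor\sqrt N\rfloor$. The error terms below are uniform over $\mathcal J_N$.

\smallskip\noindent\textit{The argument of $f_L$ is almost monotone.}
Write $f_L=-\mathfrak b\,\mathfrak o$, where $\mathfrak b=\prod(z-z_j)/(z-\bar z_j)$ is the Blaschke product over the zeros in the open upper half-plane. The argument of $\mathfrak b$ is non-decreasing on $\mathbb R$. The function $\log\mathfrak o$, normalised to vanish at infinity, lies in the Hardy class $H^2$. Thus $\arg\mathfrak o$ is, up to sign, the Hilbert transform of $u=-\log|f_L|\ge0$. By the Poisson formula, the inequality $|\mathfrak o|\ge|f_L|$, and (\ref{eq:f}),
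\[ \frac1\pi\int_{\mathbb R}u=-\lim_{y\to\infty}y\log|\mathfrak o(iy)|\le2~. \]
So the Hilbert transform of $u\mathbf 1_{\mathbb R\setminus I}$ is Lipschitz on $I_0$, uniformly in $L$.

On $I$, the modulus of the denominator in (\ref{eq:f}) is at most $\prod e^{t_k}\le e^{AL}$, and the numerator is a monic polynomial of degree $L$. Hence $\|u\|_{L_4(I)}\le CL$. Also $u\le Ce^{-2cL}$ on $I\setminus\mathcal E_L$. By the Cauchy--Schwarz inequality, $\|u\|_{L_2(I)}^2\le CL^2e^{-cL/2}$. Apply Chebyshev's inequality to the Hilbert transform of $u\mathbf 1_I$. We obtain a set $\mathcal E\supset\mathcal E_L$ with $\mes\mathcal E\le e^{-cL/3}$ such that
\begin{equation}\label{eq:outer}
|\arg\mathfrak o(E)-\arg\mathfrak o(E')|\le2/L+C|E-E'|~,\qquad E,E'\in I_0\setminus\mathcal E~.
\end{equation}

\smallskip\noindent\textit{Without returns, the winding is conserved.}
Only $O(\sqrt N)$ intervals of $\mathcal J_N$ are longer than $N^{-1/2}$. Let $J$ be one of the others, and suppose that
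\begin{equation}\label{eq:noret}
\|\Phi_n(E)\|>\|T_n(E)\|\qquad\text{for all }E\in J~,\ M<n\le L~.
\end{equation}
The set $\mathcal E\cup\bigcup_{n>M}\mathcal E_n$ has measure $o(N^{-1/\alpha})$. So there is $[a,b]\subset J$, with endpoints outside this set, which contains four eigenvalues of $H_N$.

Let $E\in[a,b]$ and $M<n\le L$. By (\ref{eq:hyp}) and (\ref{eq:noret}), $d(f_{n-1},f_n)<d(0,f_n)$. Hence $f_{n-1},f_n\ne0$, and the angle $\vartheta_n$ between them, seen from $0$, is acute. By the hyperbolic law of sines, $\sin\vartheta_n\le\|T_n\|^2/\|\Phi_n\|^2$. Let $\Delta_n$ be the increment of $\arg f_n$ along $[a,b]$. Since $f_n/f_{n-1}$ stays in the right half-plane, $|\Delta_n-\Delta_{n-1}|\le\vartheta_n(a)+\vartheta_n(b)\le\pi e^{2t_n-2cn}$. Therefore
\begin{equation}\label{eq:cons} \Delta_L=\Delta_M+o(1)~. \end{equation}

\smallskip\noindent\textit{The eigenvalues force winding at time $L$.}
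Let $|s|\le2$ and $\zeta\in\mathbb R$. By interlacing, $H_N+s\Pi_1$ has three consecutive eigenvalues in $[a,b]$. By (\ref{eq:crude}), its spectral measure at $\delta_1$ gives each of them mass at least $e^{-3AN}$. Let $\nu_{s,\zeta}$ be the spectral measure of $H_L+s\Pi_1-\zeta\Pi_L$ at $\delta_1$. The two measures have the same moments up to order $2N-1$. By the Chebyshev--Markov--Stieltjes inequalities \cite[\S3.41]{Sz}, the $\nu_{s,\zeta}$-mass of the interval spanned by the three eigenvalues is at least the mass of the middle one. Thus $\nu_{s,\zeta}([a,b])\ge e^{-3AN}$.

As $s$ grows, each eigenvalue of $H_L+s\Pi_1-\zeta\Pi_L$ moves with speed equal to its $\nu_{s,\zeta}$-mass. For $s\ne0$ these eigenvalues are the solutions of $m_L(E;\zeta)=-1/s$. Integrating over $s\in\pm[1,2]$, we get, for either sign,
\[ \mes\{E\in[a,b]:m_L(E;\zeta)\in\mp[\tfrac12,1]\}\ge e^{-3AN}~. \]
The map $m\mapsto(m-i)/(m+i)$ sends $\mp[\frac12,1]$ to an arc $\Gamma_\pm\subset\{\pm\im\xi\ge\frac45\}$ of the unit circle. Average over $\zeta$ with the standard Cauchy distribution. By the conformal invariance of the harmonic measure $\operatorname{hm}$,
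\[ \int_a^b\operatorname{hm}(f_L(E),\Gamma_\pm)\,dE\ge e^{-3AN}~. \]
If $E\notin\mathcal E$ and $\pm\im f_L(E)<\frac12$, the integrand is at most $C(1-|f_L(E)|)\le C'e^{-2cL}$. Also $\mes\mathcal E\le e^{-10AN/3}$. Hence there are $E_\pm\in[a,b]\setminus\mathcal E$ with $\pm\im f_L(E_\pm)\ge\frac12$.

The arguments of $f_L$ at $E_+$ and $E_-$ differ by at least $\pi/3$. Apply (\ref{eq:outer}) to the pairs $E_\pm$ and $a,b$, and use the monotonicity of $\arg\mathfrak b$. This gives $\Delta_L\ge\pi/3-o(1)$, so $\Delta_M\ge1$ for large $N$, by (\ref{eq:cons}). But $f_M$ is a ratio of two polynomials of degree $M$, and each linear factor contributes at most $\pi$ to the total variation of its argument. So at most $2\pi M$ of the disjoint intervals $J$ can satisfy (\ref{eq:noret}). \qed

\section{Proof of Theorem~\ref{thm:3}}\label{s:qp}

\paragraph{Counting the eigenvalues}
Let $\tilde H_n$ be the Hermitian matrix obtained from $H_n$ by placing $i$ and $-i$ in the off-diagonal corners, so that $\det(E-\tilde H_n)=\tr\Phi_n(E)$. Let $\kappa_n$ be its normalised eigenvalue counting measure. Almost surely $\kappa_n\to\kappa$ weakly. We need the repulsion of eigenvalues observed in \cite{JK}, and include the short argument.

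First replace $\omega$ by a reduced fraction $p/q$, and let $y_1\le\dots\le y_q$ be the eigenvalues of $\tilde H_q$. Adding $1/q$ to $\theta$ shifts the potential cyclically, and so preserves the $y_i$. On the other hand, it adds $\lambda/q$ to the matrix and subtracts $\lambda$ at one site. By interlacing, $y_{i+1}\ge y_i+\lambda/q$. Consequently, for $Y=\{y_1,\dots,y_q\}$,
\begin{equation}\label{eq:disc}
\prod_i|E-y_i|\ge\dist(E,Y)\prod_{i=1}^{q-1}\frac{i\lambda}{2q}\ge\dist(E,Y)\Big(\frac\lambda{2e}\Big)^{q-1}~.
\end{equation}

Now let $p/q$ be a convergent of $\omega$, and let $q'$ be the next denominator, so that $|\omega-p/q|<1/(qq')$. On a block of length $q$, the potential is within $\lambda/q$ of a potential with frequency $p/q$, except for at most one site. So a block of length at most $q$ has at most $q|J|/\lambda+C$ eigenvalues in an interval $J$. Cutting $[1,n]$ into such blocks, we get
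\begin{equation}\label{eq:count}
\kappa_n(J)\le\Big(1+\frac qn\Big)\Big(\frac{|J|}\lambda+\frac Cq\Big)~.
\end{equation}

\paragraph{Covering the exceptional set}
Let $h(s)=\sup_{u\ge s}u\rho(e^{-u})$, which tends to zero. Choose $\omega$ whose denominators satisfy
\[ q_{j+1}\ge e^{4q_j}~,\qquad q_j\,h(\sqrt{q_{j+1}})\le2^{-j}~. \]
Fix $0<\epsilon<\min(\frac12,\log\frac\lambda{2e})$, and restrict $E$ to a bounded interval. The constants $C$ below do not depend on $\epsilon$. Write $\log|x|=\log\max(|x|,\epsilon)-\log_+(\epsilon/|x|)$. By the Thouless formula $\gamma(E)=\int\log|E-x|\,d\kappa(x)$ (see \cite{CS}),
\begin{equation}\label{eq:D}
\frac1n\log\|\Phi_n(E)\|\ge\gamma(E)-o(1)-\int_0^\epsilon\kappa_n([E-r,E+r])\,\frac{dr}r~.
\end{equation}

For large $j$, put $q=q_j$, $q'=q_{j+1}$ and $\eta=e^{-\epsilon q}$, and consider the times $q/\epsilon\le n<q'/\epsilon$. If $n<\eta q'$, round it down to a multiple of $q$. Otherwise round it down, with relative error at most $\epsilon$, to an element of a fixed set $\mathcal T_j$ of $O_\epsilon(q)$ integers in $[\eta q',q'/\epsilon)$. Rounding changes $\frac1n\log\|\Phi_n\|$ by at most $C\epsilon$, so we consider only the rounded times. By (\ref{eq:count}), the range $\eta^2\le r\le\epsilon$ contributes at most $C\epsilon$ to the integral in (\ref{eq:D}). It remains to treat $r<\eta^2$.

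\smallskip\noindent\textit{Multiples of $q$ below $\eta q'$.}
By the Borel--Cantelli lemma, almost surely $\dist(q\theta,\mathbb Z)>\eta$ for large $j$. As $n|\omega-p/q|<\eta/q$, the potential on $[1,n]$ is then within $\lambda\eta$ of the periodic potential $\lambda\{\theta+kp/q\}$. For the periodic potential, $\tr\Phi_n=0$ implies $|\tr\Phi_q|<2$, and then $\dist(E,Y)\le\eta$ by (\ref{eq:disc}). Hence $\sigma(\tilde H_n)$ lies within $(\lambda+1)\eta$ of $Y$. So the range $r<\eta^2$ contributes nothing if $\dist(E,Y)>(\lambda+2)\eta$.

\smallskip\noindent\textit{Times in $\mathcal T_j$.}
Using (\ref{eq:count}) with $q'$ in place of $q$, we get $\kappa_n([E-r,E+r])\le C(r/\eta+1/(\epsilon n))$. So the range $r<\eta^2$ contributes at most $C(\eta+\epsilon)$ if $\dist(E,\sigma(\tilde H_n))>e^{-\epsilon^2n}$.

\smallskip
Thus any $E$ with $\underline\gamma(E)<\gamma(E)-C\epsilon$ is covered, for infinitely many $j$, by the following family: $q$ intervals of length $2(\lambda+2)e^{-\epsilon q}$ and, for each $n\in\mathcal T_j$, $n$ intervals of length $2e^{-\epsilon^2n}$. Since $n\ge(q')^{3/4}$ on $\mathcal T_j$, the cost of this family is, for large $j$, at most
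\[ C_\epsilon\big(h(\sqrt{q_j})+q_j\,h(\sqrt{q_{j+1}})\big)\le3C_\epsilon2^{-j}~. \]
This is summable, so these energies have zero $\rho$-measure. Let $\epsilon\to0$ along a sequence. \qed

\section{Localisation and the singular case}\label{s:loc}

Let $a_\ell(E)=\min_{\|x\|=1}\mathbb E\log\|\Phi_\ell(E)x\|$. This function is continuous in $E$ and superadditive in $\ell$. Under (\ref{eq:assum}), Furstenberg's theorem gives $a_\ell(E)/\ell\to\gamma(E)>0$; see \cite[Part A, Chapter III]{BL}. Thus $\gamma$ is a supremum of continuous functions. By subadditivity it is also an infimum of continuous functions, so it is continuous.

With only a logarithmic moment, we obtain an exponential large deviation bound by removing an event which does not depend on the energy. Fix $\epsilon>0$. By compactness and superadditivity, there is $\ell$ with $a_\ell\ge(\gamma-\epsilon/5)\ell$ on $\bar I$. Put $\delta=\epsilon/(5\ell)$ and $\hat t_k=t_k\mathbf 1_{\{t_k>K\}}$, where $K$ is so large that $\mathbb E\hat t_1<\delta$. Call a block $B$ \emph{tame} if $\sum_{k\in B}\hat t_k\le\delta|B|$. By the law of large numbers, almost surely, for each $\eta>0$ and large $n$,
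\begin{equation}\label{eq:tame}
\text{all the blocks in $[-n,n]$ of length at least $\eta n$ are tame.}
\end{equation}

\begin{lemma}\label{l:ld}
There is $c>0$ such that for large $n$ and all $E\in\bar I$,
\[ \mathbb P\big\{(0,n]\text{ is tame, and }\log\|\Phi_n(E)e_1\|\le(\gamma(E)-\epsilon)n\big\}\le e^{-cn}~. \]
\end{lemma}
\begin{proof}
Divide $(0,n]$ into $m=\lfloor n/\ell\rfloor$ blocks $B_i$ of length $\ell$ and a remainder. Let $\xi_i$ be the increment of $\log\|\Phi_k(E)e_1\|$ across $B_i$. Put $\xi_i'=\xi_i$ if $t_k\le K$ throughout $B_i$, and $\xi_i'=0$ otherwise. Then $|\xi_i'|\le K\ell$ and $|\xi_i-\xi_i'|\le\ell\sum_{k\in B_i}\hat t_k$. So the conditional mean of $\xi_i'$ given the past is at least $a_\ell(E)-\ell^2\delta\ge(\gamma(E)-2\epsilon/5)\ell$. By Azuma's inequality, $\sum\xi_i'\ge(\gamma(E)-3\epsilon/5)m\ell$ outside an event of probability $e^{-cn}$. If $(0,n]$ is tame, then $\log\|\Phi_n(E)e_1\|$ differs from $\sum\xi_i'$ by at most $\ell\delta n+K\ell=\epsilon n/5+K\ell$.
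\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loc}]
It suffices to treat rational $\epsilon$ and $\eta$. To get (L3), integrate the bound of Lemma~\ref{l:ld} over $E$, and use Markov's inequality, the Borel--Cantelli lemma and (\ref{eq:tame}).

For (L2), cover $\bar I$ by finitely many closed intervals $U\subset\bar I$ on which $\gamma$ varies by less than $\epsilon$. For a tame block $B=(a,b]$, let
\[ R_B=\{E\in U:\log\|\Phi_{a,b}(E)e_1\|\le(\min\nolimits_U\gamma-\epsilon)|B|\}~, \]
and let $R_B=\varnothing$ if $B$ is not tame. For tame $B$, this set contains all the $2\epsilon$-resonant energies in $U$. It is a sublevel set of a polynomial of degree $2|B|$, so it consists of $O(|B|)$ closed intervals. If $R_B$ meets $R_{B'}$, then one of the two sets contains an endpoint of a component of the other. Let $B,B'$ be as in (L2). The two sets are independent, so by Lemma~\ref{l:ld} they meet with probability at most $Cne^{-c\eta n}$. Sum over the $O(n^4)$ pairs of blocks, and use the Borel--Cantelli lemma and (\ref{eq:tame}).

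We deduce (L1) as in the single-scale proofs of localisation \cite{GK,JZ}. By Schnol's theorem, spectrally almost every $E$ admits a polynomially bounded solution $\psi\not\equiv0$. It suffices to prove the stated asymptotics for such solutions with $E\in\bar I$. Normalise $x=(\psi(1),\psi(0))$ to be a unit vector. For $G\in\mathrm{SL}_2(\mathbb R)$ we have $\|G^{T}x^\perp\|=\|G^{-1}x\|$. Hence, by (\ref{eq:cs}) applied to both half-lines,
\begin{equation}\label{eq:res}
\|\Phi_{-m,m}\|\le\|\Phi_{0,m}x\|\,\|\Phi_{-m,0}\|+\|\Phi_{0,m}\|\,\|\Phi_{-m,0}^{-1}x\|\le e^{(\gamma(E)+o(1))m}~.
\end{equation}
So, for $\epsilon<\gamma_*/2$ and large $m$, $E$ is $\epsilon$-resonant for $(-m,m]$. Take $m=\lceil\eta n\rceil$ with $\eta<1/3$. By (L2), $E$ is not $\epsilon$-resonant for $(m,n]$ when $n$ is large, whence
\[ \log\|\Phi_n\|\ge(\gamma(E)-\epsilon)(n-m)-Am~. \]
Together with (\ref{eq:cs}), this gives $\frac1n\log\|\Phi_n(E)\|\to\gamma(E)$. Since $\log\|T_n\|=o(n)$, Ruelle's theorem \cite{R} shows that the vectors on one line decay at the exact exponential rate $\gamma(E)$, while all the others grow exponentially. The vector $x$ must lie on this line. The same argument applies on the left half-line.
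\end{proof}

\begin{proof}[Proof of the third item of Theorem~\ref{thm:1}]
Let $c$ be given by Lemma~\ref{l:ld} for $\epsilon=\gamma_*/4$, and let $\alpha\le2c/A$. Let $Z\subset I$ be a Borel set of zero $\alpha$-dimensional measure. Choose intervals $J_i\subset I$, with $\sum|J_i|^\alpha<\infty$, which cover each point of $Z$ infinitely often. Pick $E_i\in J_i$, and put $m_i=\lfloor A^{-1}\log(1/|J_i|)\rfloor$. Then $\sum e^{-2cm_i}<\infty$. By Lemma~\ref{l:ld} and (\ref{eq:tame}), almost surely $E_i$ is $\epsilon$-resonant for $(-m_i,m_i]$ for only finitely many $i$.

Suppose that $E\in Z$ is an eigenvalue of $H$. If $E\in J_i$, then $|E-E_i|\le e^{-Am_i}$. By (\ref{eq:res}), (\ref{eq:crude}) and the continuity of $\gamma$, the energy $E_i$ is then $\epsilon$-resonant for $(-m_i,m_i]$, provided that $i$ is large. So almost surely $Z$ contains no eigenvalue, and $\kappa(Z)=0$ by (L1). As $\kappa(I)>0$, the measure $\kappa|_I$ is not $\alpha$-singular.
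\end{proof}

For the second item we need a cover of $\Lambda$. Let $\Sigma_n=(\sigma(H_n)\cup\sigma(H_{n-1}))\cap I$. For $\beta>1$ and $0<b<1$, put $n_i=\lfloor\beta^i\rfloor$ and
\[ \mathcal A_{\beta,b}=\{E:\dist(E,\Sigma_{n_i})\le e^{-bn_i}\text{ for infinitely many }i\}~. \]

\begin{lemma}\label{l:cover}
Almost surely, $\Lambda\cap I$ is contained in the union of the sets $\mathcal A_{\beta,b}$ with rational $\beta,b$.
\end{lemma}
\begin{proof}
Let $E\in I$ and $\underline\gamma(E)<\gamma(E)-4\epsilon$. For $n_i\le n<n_{i+1}$ we have
\[ \log\|\Phi_{n_i}\|\le\log\|\Phi_n\|+\sum_{n_i<k\le n_{i+1}}t_k\le\log\|\Phi_n\|+A(\beta-1)n_i+o(n_i)~. \]
So, if $\beta$ is close to one, $\log\|\Phi_n(E)\|\le(\gamma(E)-3\epsilon)n$ for infinitely many $n=n_i$. For large such $n$, (L3) provides $E'$ with $|E'-E|\le e^{-cn}$ and $\|\Phi_n(E')e_1\|\ge e^{\epsilon n}\|\Phi_n(E)e_1\|$. The components of $\Phi_ne_1$ are the characteristic polynomials of $H_n$ and $H_{n-1}$. If all their zeros were farther than $ne^{-cn}$ from $E$, passing from $E$ to $E'$ would increase their moduli by a factor of at most $(1+1/n)^n<e$. Hence $\dist(E,\Sigma_n)\le ne^{-cn}$, and any $b<c$ will do.
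\end{proof}

If $\int_0\rho(t)\,dt/t<\infty$, then $\sum_in_i\rho(2e^{-bn_i})<\infty$, so $\mes_\rho\mathcal A_{\beta,b}=0$. This gives the first line of Corollary~\ref{cor}.

\begin{proof}[Proof of the second item of Theorem~\ref{thm:1}]
We construct scales $1=s_0>u_1>s_1>u_2>\cdots$ and define
\[ \rho(t)=c_jt^\alpha\ \text{ on }[u_j,s_{j-1}]~,\qquad\rho(t)=\rho(u_j)\ \text{ on }[s_j,u_j]~, \]
where $c_1=1$ and the other $c_j$ are determined by continuity. Suppose that $s_{j-1}$ and $c_j$ are known. Since $\kappa|_I$ is $\alpha$-singular, there is a finite family $\mathcal F_j$ of open intervals shorter than $s_{j-1}/3$, with union $U_j$, such that
\[ \sum_{J\in\mathcal F_j}c_j(3|J|)^\alpha\le2^{-j}~,\qquad\kappa(I\setminus U_j)<2^{-j-1}~. \]
Choose $u_j<1/e$ below the lengths of all these intervals, and so small that $c_ju_j^\alpha\log(1/u_j)\le2^{-j}$ and that, with probability at least $1-2^{-j}$,
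\begin{equation}\label{eq:few}
\#(\Sigma_n\setminus U_j)\le2^{-j}n\qquad\text{for all }n\ge\log(1/u_j)~.
\end{equation}
Define $s_j$ by $\rho(u_j)\log(u_j/s_j)=1$. Each interval $[s_j,u_j]$ contributes $1$ to $\int\rho(t)\,dt/t$, so $\rho\in\mathcal G_\alpha$. Note also that $\rho(u_j)\log(1/s_j)\le2$.

Almost surely (\ref{eq:few}) holds for all large $j$. Fix $\beta$ and $b$. For such $j$, consider the indices $i$ with $u_{j+1}<e^{-bn_i}\le u_j$, and the intervals of radius $e^{-bn_i}$ centred at the points of $\Sigma_{n_i}$. Those centred in $U_j$ are covered by the tripled intervals of $\mathcal F_j$, at total cost at most $2^{-j}$. By (\ref{eq:few}) and $\rho(2t)\le2\rho(t)$, the others cost at most
\[ 2^{1-j}\rho(u_j)\sum_in_i\min\big(1,(e^{-bn_i}/s_j)^\alpha\big)\le C\,2^{-j}\rho(u_j)\log\frac1{s_j}\le2C\,2^{-j}~, \]
with $C=C(\alpha,\beta,b)$. Here the terms with $bn_i\le2\log(1/s_j)$ add up to $O(\log(1/s_j))$, since $n_i$ grows geometrically, and the remaining terms are at most $n_ie^{-\alpha bn_i/2}$.

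The costs are summable in $j$, and every point of $\mathcal A_{\beta,b}$ is covered for infinitely many $j$. So $\mes_\rho\mathcal A_{\beta,b}=0$, and Lemma~\ref{l:cover} completes the proof.
\end{proof}

\end{document}
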